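\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\tO}{\widetilde O}
\newcommand{\Bin}{\mathrm{Bin}}

\title{On the Exact Number of Channels in the Multiset Model\\ for Deletion Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the multiset version of Levenshtein's sequence reconstruction problem, a word of length $n$ passes through $N$ channels, no two of which delete the same set of positions. Junnila, Laihonen and Lehtil\"a gave a sufficient value of $N$, optimal for a single deletion, and suggested that certain words of weight one are the hardest to distinguish. We determine the optimal $N$ exactly, over every alphabet, for all large $n$ and up to $t\le n^{5/6}/(\ln n)^c$ deletions, and confirm their suggestion in this range. Apart from the logarithmic factor the range is best possible: the suggestion is false when $Cn^{5/6}\le t\le n/2-1$.
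\end{abstract}

\noindent\textbf{Keywords:} Levenshtein's Sequence Reconstruction, Deletion Errors, Multiset Model, Extremal Wordpairs, Trace Reconstruction.

\section{Introduction}

We study \emph{Levenshtein's sequence reconstruction problem} \cite{Lev} in the \emph{multiset error pattern model} of Junnila, Laihonen and Lehtil\"a \cite{JLL}. A word $x\in\Z_q^n$ is sent through $N$ channels. Each channel deletes exactly $t$, or at most $t$, positions, and different channels delete different sets. The receiver obtains the multiset of outputs. We write $\LL_m=1$ if this multiset always determines $x$, and ask for the least such $N$.

We denote $V_2(n,t)=\sum_{s=0}^t\binom ns$. A \emph{factor} of a word is a block of consecutive letters, and a \emph{run} is a maximal constant factor. The main theorem of \cite{JLL} on this model is the following (we use the numbering of the arXiv version).

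\begin{theorem}[{\cite[Theorem 6]{JLL}}]\label{old}
Let $n\ge2t+2\ge4$. Then $\LL_m=1$ if at most $t$ deletions occur and $N>V_2(n,t)-V_2(\lceil n/2\rceil-1,t)$, or if exactly $t$ deletions occur and $N>\binom nt-\binom{\lceil n/2\rceil-1}t$.
\end{theorem}

These bounds are tight if the receiver ignores multiplicities. In the multiset model they were shown to be tight only for $t=1$. The best known lower bound comes from words of weight one. For $1\le h\le n-1$ put
\[
g_s(h)=\max_{0\le i\le s}\binom{h-1}{i}\binom{n-h-1}{s-i}.
\]
The maximum is attained at $i=\lfloor h(s+1)/n\rfloor$.

\begin{proposition}[{\cite[Proposition 9]{JLL}}]\label{one}
If exactly $s<n$ deletions occur, then the least number of channels that distinguishes $0^{h-1}10^{n-h}$ from $0^h10^{n-h-1}$ is $\binom ns-g_s(h)+1$.
\end{proposition}

In \cite[Remark 16]{JLL} it is suggested that such a pair is \emph{extremal}, that is, needs the most channels. The proposed value is $h=n/2$ for odd $t$ and even $n$, and $h=tn/(2t+2)$ for even $t$ and $(2t+2)\mid n$. Beyond $t=1$, the evidence is a computer search for $t\le3$ and $n\le12$. The sequel \cite{JLLP} treats insertions.

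We prove that Proposition \ref{one} gives the exact answer for $t\le n^{5/6}/(\ln n)^c$ (Theorem \ref{main}), and that it does not for $t\ge Cn^{5/6}$ (Theorem \ref{fail}). Theorem \ref{old} tolerates the loss of at most a fraction $2^{-t}$ of the $\binom nt$ outputs. In our range the true fraction has order $t^{-1/2}$.

The proofs pass through \emph{trace reconstruction}, where letters are deleted independently with probability $\delta$. There the general problem is now known to need a quasipolynomial \cite{BVW}, and for fixed $\delta$ superpolynomial \cite{OAI}, number of traces. Such bounds do not yield exact channel numbers. Closest to our method are Batu et al.\ \cite{BKKM} for $\delta\le n^{-1/2-\varepsilon}$ and Chen et al.\ \cite{CDLSS} for $\delta\le n^{-1/3-\varepsilon}$. From them we take the plan of treating long runs and long periodic factors separately, and of recognizing the end of a periodic factor by the first few violations of the period. We need $\delta$ almost as large as $n^{-1/6}$, and use a different alignment argument. Exponentially weighted statistics go back to \cite{HMPW}. Theorem \ref{fail} adapts the construction of Holden and Lyons \cite{HL}, whose estimate for fixed $\delta$ already implies failure for $t$ linear in $n$.

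In Section \ref{sec:pat} we state the results, count outputs after a long run, and prove Theorem \ref{fail}. In Section \ref{sec:al} we bound how far two explanations of one output can drift apart. In Section \ref{sec:dist} we use this to distinguish words, and prove Theorem \ref{main}.

\section{Error patterns}\label{sec:pat}

\subsection{Deletion vectors}

Let $\binom xy$ be the number of sets of positions whose deletion turns $x$ into $y$, and let
\[
\Delta_s(x,x')=\sum_{|y|=n-s}\max\left\{\binom xy-\binom{x'}y,0\right\}.
\]
With exactly $s$ deletions, the largest multiset obtainable from both $x$ and $x'$ has size $\binom ns-\Delta_s(x,x')$. Our task is therefore to minimize $\Delta_t$ and $\sum_{s\le t}\Delta_s$ over $x\ne x'$. The pair in Proposition \ref{one} has $\Delta_s=g_s(h)$. As in \cite{JLL}, it suffices to consider $q=2$: a map $\Z_q\to\Z_2$ can be chosen to keep $x$ and $x'$ distinct, and it does not increase any $\Delta_s$.

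\begin{theorem}\label{main}
There are absolute constants $c$ and $n_0$ such that the following holds for $q\ge2$, $n\ge n_0$ and $1\le t\le n^{5/6}/(\ln n)^c$.
\begin{enumerate}
\item[(i)] If at most $t$ deletions occur in a channel, then $\LL_m=1$ if and only if
\[N\ge V_2(n,t)-\min_{1\le h<n}\sum_{s=0}^tg_s(h)+1.\]
\item[(ii)] If exactly $t$ deletions occur in a channel, then $\LL_m=1$ if and only if
\[N\ge\binom nt-\min_{1\le h<n}g_t(h)+1.\]
\end{enumerate}
\end{theorem}

The proof is completed in Section \ref{sec:dist}. The next corollary covers both families proposed in \cite{JLL}.

\begin{corollary}
If $h=\lceil t/2\rceil n/(t+1)$ is an integer, then it attains the minimum in Theorem \ref{main}(ii), and the optimal number of channels is
\[\binom nt-\binom{h-1}{\lceil t/2\rceil}\binom{n-h-1}{\lfloor t/2\rfloor}+1.\]
\end{corollary}
\begin{proof}
Let $r=n/(t+1)$ and $f_i(z)=\binom{z-1}i\binom{n-z-1}{t-i}$. On $[ir,(i+1)r]$ the polynomial $f_i$ is a product of positive linear factors, so its minimum is at an endpoint. Moreover, $f_0$ decreases and $f_t$ increases on its interval. Hence every value of $g_t$ is at least one of the numbers
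\[
f_{i-1}(ir)=f_i(ir)=\frac{r-1}{r^2}\binom{ir}i\binom{(t+1-i)r}{t+1-i},\qquad1\le i\le t.
\]
The function $\chi(z)=z(\ln\Gamma)''(z+1)=\int_0^\infty e^{-s}\frac{s/z}{e^{s/z}-1}\,ds$ increases. Thus
\[z\frac{d^2}{dz^2}\ln\binom{rz}z=r\chi(rz)-\chi(z)-(r-1)\chi((r-1)z)\ge0.\]
By convexity and symmetry, the smallest of the numbers above has $i=\lceil t/2\rceil$, and it equals $g_t(h)$.
\end{proof}

\begin{example}
For $t=2$ and large $n$ divisible by $3$, exactly $\binom n2-(n/3-1)(2n/3-1)+1$ channels are needed. This is about $5/9$ of all patterns, whereas Theorem \ref{old} asks for about $3/4$.
\end{example}

The following lemma is the source of the exact value. All other pairs will turn out to be easier.

\begin{lemma}\label{exact}
Let $x=u1v$ and $x'$ be binary words of length $n$, where $u$ ends with $0^{t+1}$. Suppose that $b\ge1$ and either $x'=u0^b$, or $x'=u0^b1v'$ where $v$ and $v'$ agree in their first $\min\{t,|v'|\}$ letters. Then there is an $h$ such that $\Delta_s(x,x')\ge g_s(h)$ for all $s\le t$.
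\end{lemma}
\begin{proof}
Put $h=|u|+1$, fix $0\le i\le s$ and let $j=h-i$. We count the patterns whose output has a $1$ in one of the positions $h-t-1,\dots,j$. Such a $1$ cannot come from $u$.

Let $h_0<h_1<\cdots$ be the positions of the ones of $x$ after $u$, and define $h'_k$ likewise for $x'$. Let $F_k(p)$ be the number of ways to delete $s-k$ objects from a row of $n-k-1$ so that fewer than $j$ of the first $p-k-1$ remain. Classifying patterns by the first surviving one after $u$, the two counts are $\sum_kF_k(h_k)$ and $\sum_kF_k(h'_k)$.

The function $F_k$ is non-increasing and vanishes for $p>h+t$. If $h'_k\le h+t$, then $h_k=h'_k-b$. Hence, for $h<n$,
\[
\Delta_s(x,x')\ge F_0(h)-F_0(h+1)=\binom{h-1}i\binom{n-h-1}{s-i},
\]
and we maximize over $i$. For $h=n$ we get $\Delta_s\ge F_0(n)=\binom{n-1}s\ge g_s(n-1)$ by taking $i=s$.
\end{proof}

\subsection{Probabilities}

The ratio $\tau_s=\Delta_s(x,x')/\binom ns$ is the total variation distance between the outputs under $s$ uniformly random deletions. It is non-increasing in $s$, since the receiver can delete a further random letter.

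Now let $D$ contain each position independently with probability $\delta$. The remaining word $x\setminus D$ is a \emph{trace} of $x$. Let $d_\delta(x,x')$ be the total variation distance between the traces of $x$ and $x'$. It does not increase when a common suffix is appended. As $d_\delta=\sum_s\Pr[\Bin(n,\delta)=s]\,\tau_s$, we have
\begin{equation}\label{transfer}
\Pr[\Bin(n,\delta)\le t]\,\tau_t\le d_\delta\le\tau_t+\Pr[\Bin(n,\delta)<t].
\end{equation}

Consider a sum of independent Bernoulli variables with variance $v$ and point probabilities $p_j$. Its characteristic function has modulus at most $\exp(-2v\sin^2(\vartheta/2))$. Fourier inversion, Chebyshev's inequality and Parseval's identity give
\begin{equation}\label{atoms}
\max_jp_j=\Theta\big((1+v)^{-1/2}\big),\qquad\sum_j(p_j-p_{j-1})^2=O\big((1+v)^{-3/2}\big).
\end{equation}
Every hypergeometric variable is distributed as such a sum \cite{VM}, and $g_s(h)/\binom{n-2}s$ is the largest point probability of one. So for $n\ge2s+2$,
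\begin{equation}\label{gsize}
\min_hg_s(h)=\Omega\left(\binom ns\Big/\sqrt{s+1}\right),\qquad g_s(\lfloor n/2\rfloor)=O\left(\binom ns\Big/\sqrt{s+1}\right).
\end{equation}
We write $\beta(a)$ for the largest point probability of $\Bin(a,\delta)$. It is non-increasing in $a$, at least $1-\delta a$, and of order $(1+\delta a)^{-1/2}$ for $\delta\le1/2$.

\subsection{Many deletions}

\begin{theorem}\label{fail}
There is an absolute constant $C$ such that, if $Cn^{5/6}\le t\le n/2-1$, then neither of the numbers of channels in Theorem \ref{main} is sufficient.
\end{theorem}
\begin{proof}
We may assume that $n$ is large. Let $m=\lfloor(n-1)/2\rfloor$, $a=\lfloor m/2\rfloor$ and $\delta=t/(4n)$. Consider
\[x=(01)^a1(01)^{m-a},\qquad x'=(01)^{a+1}1(01)^{m-a-1},\]
with a final $0$ appended if $n$ is even. That letter may be ignored when bounding $d_\delta$ from above. If the extra $1$ or the whole $(a+1)$th block $01$ is deleted, then the traces have the same law.

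Otherwise, condition on the number of other blocks that vanish. It is $\Theta(\delta^2n)$ except with probability $\exp(-\Omega(n^{2/3}))$. The remaining blocks yield independent symbols from $\{01,0,1\}$, each equal to $1$ with probability $\theta=\delta/(1+\delta)$. The extra $1$ is inserted after $J$ of them for $x$, and after $J+1$ of them for $x'$. Here $J$ is independent of the symbols, and $a-J$ is hypergeometric with variance $\Theta(\delta^2n)$. Let $p_j=\Pr[J=j]$.

Compare both symbol sequences with an independent sequence $\xi_0,\xi_1,\dots$ of the same length. Their densities differ by $\sum_j(p_j-p_{j-1})\mathbf 1[\xi_j=1]/\theta$. This has mean zero, and by \eqref{atoms} variance $O(\delta^{-1}(\delta^2n)^{-3/2})$. Hence $d_\delta(x,x')=O(\delta^{-2}n^{-3/4})$.

By \eqref{transfer} and Markov's inequality, for $t/2\le s\le t$ we get
\[\tau_s=O(n^{5/4}t^{-2})=O(C^{-3/2}t^{-1/2}).\]
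For large $C$, \eqref{gsize} now gives $\Delta_s\le\frac12\min_hg_s(h)$, which settles (ii). For (i) we also use that $\sum_{s<t/2}\binom ns\le e^{-\Omega(t)}\binom nt$.
\end{proof}

\section{Alignment}\label{sec:al}

From now on words are binary, $n$ is large, and
\[
L=\lceil\ln n\rceil,\qquad n^{-1}\le\delta\le n^{-1/6}L^{-A},\qquad\Lambda=\lceil\delta^{-2}L^{-A}\rceil,\qquad\sigma_0=1+\delta\sqrt n,
\]
where $A$ is a sufficiently large absolute constant. Note that $\delta^2\Lambda=O(L^{-A})$, $\Lambda\ge1/\delta$ and $\sigma_0\le2L^{-2A}\Lambda$. The notation $\tO$ hides a power of $L$ whose exponent does not depend on $A$. A quantity is \emph{negligible} if it is $n^{-\omega(1)}$. Words have length at most $n$ unless they are said to be infinite.

We consider two deletion patterns $D,D'$. A statement about them holds \emph{up to $\varepsilon$} if it holds whenever $D\notin B$ and $D'\notin B'$, for some events $B,B'$ of probability at most $\varepsilon$ plus a negligible term. Such a statement applies under every coupling of $D$ and $D'$.

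A run is \emph{damaged} if it loses at least a fraction $L^{-15}$ of its letters. By Markov's inequality this has probability $\tO(\delta)$. A deletion is \emph{crowded} if there is another within distance $L^{20}$. We always assume that both patterns satisfy the following.
\begin{itemize}
\item[(T1)] Any $\ell$ consecutive positions contain at most $L+\ell\sqrt\delta$ deletions.
\item[(T2)] Any $L^{20}$ consecutive runs include at most $L$ damaged runs.
\item[(T3)] Any $10\Lambda$ consecutive positions contain at most $L$ crowded deletions.
\end{itemize}
At a given place these fail with probability at most $(e\sqrt\delta)^L$, $\tO(\delta)^L$ and $\tO(\delta^2\Lambda)^{L/3}$, respectively. We need them only at polynomially many places and for polynomially many factors, so the cost is negligible.

A word is \emph{periodic} if it is a factor of $\pi^\infty$ for a primitive word $\pi$ with $2\le|\pi|\le L^5$. It is \emph{tame} if it has no periodic factor of length $3\Lambda$. A tame word may have arbitrarily long runs.

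\subsection{Tame words}

Let $w,w'$ have run lengths $r_1,r_2,\dots$ and $r'_1,r'_2,\dots$. A \emph{matching} identifies a factor of $w\setminus D$ with an equal factor of $w'\setminus D'$, and so pairs positions of $w$ with positions of $w'$. Replacing positions by the indices of their runs and omitting repetitions, we obtain a \emph{path} of pairs $(j,j')$. The \emph{lag} of a pair is $j-j'$.

A pair is an \emph{obstacle} if $|\ln(r_j/r'_{j'})|>2L^{-15}$ or one of its runs does not exist. It is \emph{clean} if all $(j-i,j'-i)$ with $0\le i\le L^4$ lie on the path and none is an obstacle. We use three facts.
\begin{itemize}
\item[(F1)] Suppose that $(j,j')$ is on the path and that neither its runs nor their neighbours are damaged. Then its predecessor, if any, is $(j-1,j'-1)$, and its successor, if any, is $(j+1,j'+1)$. If it has both, it is not an obstacle.
\item[(F2)] While one coordinate advances by at most $L^{10}$, the lag changes by at most $2L$.
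\item[(F3)] A piece of the path along which $j$ advances by $L^6$ contains a clean pair.
\end{itemize}
For (F1), the survivors of each of the two runs form a whole run of the trace. For (F2), each coordinate advances by the number of letter changes in the common factor, plus at most twice the number of vanished runs, and (T2) applies. For (F3), only $O(L)$ of the runs involved are damaged, so (F1) applies to more than $L^4+2$ consecutive pairs.

Let $\nu(\omega)$ be the first obstacle among $\omega,\ \omega+(1,1),\ \omega+(2,2),\dots$. The next lemma will show that a path cannot get past many obstacles.

\begin{lemma}\label{chain}
Attach to some pairs $\omega$ an event for $D$ and an event for $D'$, each of probability $\tO(L^{-A})$ and depending only on the runs from $\omega-(2L^7,2L^7)$ to $\nu(\omega)+(2L^7,2L^7)$. Call $\omega$ \emph{hit} if one of them occurs. Up to a negligible error, there are no hit pairs $\omega_1,\dots,\omega_L$ with $\omega_{i+1}-\nu(\omega_i)\in[5L^7,7L^7]^2$ for all $i$.
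\end{lemma}
\begin{proof}
There are at most $n^2(3L^7)^{2L}$ candidate sequences. For each, one of the two patterns must satisfy at least $L/2$ of $L$ independent events. This has probability at most $2^L\tO(L^{-A})^{L/2}$.
\end{proof}

Words $w,w'$ are \emph{similar} if they have the same first letter and the same number $m$ of runs, and no $(j,j)$ with $1\le j\le m$ is an obstacle. All lags are then even. An interval $J$ of indices is \emph{short} if its runs have length at most $3L$ and form the same periodic word in $w$ and $w'$.

\begin{lemma}\label{per}
Let $w,w'$ be similar, let $k$ be even with $0<|k|\le L^3$, and let $J$ be an interval such that no $(j,j-k)$ with $j\in J$ is an obstacle. Consider a piece of a path on which the lags lie in $[-L^3,L^3]$ and $[j-L^4,j+L^4]\subseteq J$. If the lags of two successive clean pairs of this piece differ by $\kappa>0$, then $J$ is short, and one of the patterns has at least $\kappa\ge2$ deletions between these pairs, within $O(L^7)$ consecutive positions.
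\end{lemma}
\begin{proof}
Let the pairs be $(j_1,j_1-k_1)$ and $(j_2,j_2-k_2)$. The interval $V=[j_1-L^4,j_2+L^4]$ has length $O(L^6)$ by (F3), and $\kappa=O(L)$ by (F2). Consider the runs of both words with indices in $V$, and let $G$ be their largest length.

By hypothesis, two of them whose indices are congruent modulo $k$ have lengths in ratio $1+O(L^{-9})$. Cleanness, applied to $|k|$ consecutive indices, extends this to indices whose difference is congruent to $k_1$ or to $k_2$ modulo $k$, and hence to indices differing by $\kappa$. By iteration, indices congruent modulo $\kappa$ give the ratio $1+O(L^{-3})$. So any $\kappa$ consecutive runs include one of length $(1-o(1))G$.

The sums $R=\sum_{j_1\le j<j_2}r_j$ and $R'=\sum_{j_1-k_1\le j<j_2-k_2}r'_j$ differ by the total length of $\kappa$ consecutive runs, with an error $O(L^{-3}G)$. Thus $|R-R'|\ge G/2$. At a clean pair the first survivors of the two runs are matched, so equally many of these $R$ and $R'$ letters survive. One pattern therefore has at least $G/2$ deletions among $O(L^6G)$ positions, and (T1) gives $G\le3L$.

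For such lengths all the ratios above equal $1$, and the equalities propagate along $J$. Hence $J$ is short, with period at most $3L^4$, and $|R-R'|\ge\kappa$.
\end{proof}

\begin{lemma}\label{sim}
Let $w,w'$ be similar and tame with $m$ runs, and consider matchings whose path starts at $(1,1)$.
\begin{enumerate}
\item[(i)] Up to a negligible error, all lags lie in $[-L^3,L^3]$.
\item[(ii)] Up to $\tO(L^{-A})$, every such matching that reaches the end of one of the traces visits $(m,m)$. If $r_m\ge L^2$, this holds up to $\tO(\delta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For an interval $J$ and an obstacle $\nu$, consider two events for each pattern:
\begin{itemize}
\item[(a)] a run within $L^7$ runs of $\nu$ is damaged;
\item[(b)] $J$ is short, and its runs contain two deletions within distance $L^{20}$.
\end{itemize}
Event (a) has probability $\tO(\delta)$. By tameness, event (b) has probability $\tO(\delta^2\Lambda)$.

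(i) Otherwise there is a piece of the path on which $0<|\text{lag}|\le L^3$ and $|\text{lag}|$ grows from $O(L)$ to $L^3-O(L)$. Let $\omega_1$ be its first clean pair. Let $\omega_{i+1}$ be its first clean pair whose first coordinate exceeds that of $\nu(\omega_i)$ by at least $6L^7$.

To $\omega=(j,j-k)$ with $\nu(\omega)=(j^*,j^*-k)$ attach the union of (a) and (b), for $\nu(\omega)$ and $J=[j-L^4,j^*-1]$. By Lemma \ref{per}, (T3) and (F2), the lag changes by $O(L)$ from $\omega_i$ to $\omega_{i+1}$, or to the end of the piece if $\omega_{i+1}$ does not exist.

Suppose that $\omega_{i+1}$ exists and $\omega_i$ is not hit. By Lemma \ref{per} and (F3), the path has a clean pair of lag $k$ at most $3L^6$ runs before $\nu(\omega_i)$. By (F1) it then passes through $\nu(\omega_i)$, which is not an obstacle, a contradiction. So Lemma \ref{chain} bounds the number of the $\omega_i$ by $L$. The lag thus changes by only $O(L^2)$ on the piece, again a contradiction.

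(ii) Exclude damage in the last $L^7$ runs. By (F1) the path ends with a diagonal stretch of some lag $k$, whose last pair has a coordinate equal to $m$. Suppose that $k\ne0$. By symmetry and (i), we may take $0<k\le L^3$. The stretch then has at least $L^7/2$ pairs.

Let $\nu=(j^*,j^*-k)$ be the last obstacle of lag $k$ with $j^*<m$, and let $J=[j^*+1,m-1]$. These depend only on $k$, so we can exclude (a) and (b) for every $k$ at a total cost $\tO(L^{-A})$. By Lemma \ref{per}, all clean pairs at distance at least $L^4$ from the ends of $J$ have lag $k$. Follow the path backwards from the first of them. It cannot start at a pair of lag $k$, so by (F1) it passes through $\nu$, which is impossible.

Finally, let $r_m\ge L^2$. All survivors of run $m$ of $w$ are matched into run $m-k$ of $w'$, whose length therefore exceeds $3L$. Hence $J$ is not short, and only (a) has to be excluded.
\end{proof}

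\begin{lemma}\label{rigid}
Let $w,w'$ be any tame words. Up to a negligible error, the lag varies by $O(L^4)$ along every matching.
\end{lemma}
\begin{proof}
Define $\omega_1,\omega_2,\dots$ along the whole path as in the previous proof. The runs from $\omega_i$ up to, but excluding, $\nu(\omega_i)$ form two similar tame words. We may assume Lemma \ref{sim}(i) for all such pairs of factors. With (F2), it shows that the lag changes by $O(L^3)$ from $\omega_i$ to $\omega_{i+1}$, or to the end of the path.

Attach to $\omega_i$ the exceptional events of Lemma \ref{sim}(ii) for these factors, together with damage within two runs of $\nu(\omega_i)$. If $\omega_{i+1}$ exists and $\omega_i$ is not hit, then the path visits $\nu(\omega_i)-(1,1)$, and (F1) gives a contradiction. By Lemma \ref{chain} there are at most $L$ pairs $\omega_i$.
\end{proof}

\subsection{Nearly periodic words}

Fix a primitive word $\pi$ of length $p$ with $2\le p\le L^5$. Embed $w$ into $\pi^\infty$ as a subsequence, always using the leftmost possible position. Let $\phi(i)$ be the position of its $i$th letter. The positions passed over are the \emph{skips} of $w$, and they determine $w$. Let $\tilde\phi(i)$ be the position reached by the same procedure for the trace of $w_1\cdots w_i$, and put $\theta(i)=\phi(i)-\tilde\phi(i)$.

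The number $\theta$ rises by one for each deletion and each skip of $w$, and falls by one for each skip of the trace. Once it is at least a given multiple of $p$ it remains so, because a translate of $\phi$ embeds the later letters. If $p\mid\theta$, it stays constant until the next deletion. If $p\nmid\theta$, then by primitivity it falls within any $p$ steps free of deletions and of skips of $w$. So $p^2$ such steps make $\theta$ a multiple of $p$.

A \emph{cluster} is a maximal set of deletions with successive gaps at most $L^{20}$. By (T1) it has at most $2L$ elements. The above remarks give the following.
\begin{itemize}
\item[(F4)] Suppose that $p\mid\theta$ before a cluster of size $s$, and that no skip of $w$ is within distance $L^{20}$ of it. Then the cluster causes at most $s$ skips of the trace, all within $p^2$ steps of its span, and raises $\theta$ by a multiple of $p$ in $[0,s]$. In particular, an isolated deletion leaves $\theta$ unchanged.
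\end{itemize}

Call $w$ \emph{sparse} if any $\Lambda$ consecutive positions of $\pi^\infty$ contain at most two of its skips.

\begin{lemma}\label{sparse}
Let $w$ be sparse. Up to a negligible error, any two lags $k_1,k_2$ in a matching of $w$ with itself satisfy $|k_2|\le(1+\tO(\delta))|k_1|+\tO(\sigma_0)$.
\end{lemma}
\begin{proof}
Between two clusters there are $p^2$ steps without a skip of $w$, so every cluster begins with $p\mid\theta$. Let $\xi_i$ be the total rise of $\theta$ caused by the cluster beginning at $i$. Put $\xi_i=0$ if there is no such cluster or it has more than $2L$ elements.

Then $0\le\xi_i\le2L+2$, and $\xi_i$ depends only on the positions within $L^{22}$ of $i$. The probability that $\xi_i\ne0$ is at most $\delta$. By (F4) it is $\tO(\delta^2)$ unless $i$ is within $L^{20}$ of a skip. The variances thus sum to $\tO(\delta^2n+\delta+\delta n/\Lambda)=\tO(\sigma_0^2)$. Apply Bernstein's inequality in each residue class modulo $3L^{22}$. Except with negligible probability, for all $i$,
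\[
\tilde\phi(i)=\psi(i)+\tO(\sigma_0),\qquad\text{where }\psi(i)=\phi(i)-\sum_{l\le i}\E\xi_l .
\]

Leftmost embeddings of one word from two starting points in $\pi^\infty$ advance by amounts differing by at most $p$. Hence $\psi(i)-\psi(i')$ varies by $\tO(\sigma_0)$ over the matched positions $(i,i')$. By sparseness this difference equals $(1+\tO(\delta))(i-i')+O(1)$. The lag equals $(\rho+O(\delta))(i-i')+\tO(1)$, where $\rho\ge1/p$ is the number of runs per letter of $\pi^\infty$. The claim follows.
\end{proof}

The next lemma says that a few skips in succession are hard to imitate by deletions.

\begin{lemma}\label{skip}
Let $w,w'$ be equal or both infinite, with skips $e_1<e_2<\cdots$ and $e'_1<e'_2<\cdots$, missing skips being $\infty$. Let $m\in\{2,3\}$ and $\min\{e_m,e'_m\}\le4\Lambda$. Consider a matching that pairs some $i\le\min\{\Lambda,e_1-L^{23}\}$ with some $i'\le\min\{\Lambda,e'_1-L^{23}\}$, and continues as long as both traces do. Up to $\tO(\delta+\delta^m\Lambda)$, the positions $e_1-1$ and $e'_1-1$ are matched and $e_1\equiv e'_1\pmod p$. If $m=2$, then also $e_2-e_1=e'_2-e'_1$. The exceptional events depend only on the first $8\Lambda$ positions.
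\end{lemma}
\begin{proof}
We follow the matching until one word has passed its $m$th skip. By (T1), only positions below $7\Lambda$ are involved, and all exclusions below refer to the first $8\Lambda$ positions. Exclude deletions within $L^{23}$ of any $e_l$ or $e'_l$ with $l\le m$.

By (F4) and (T3), the skips of the trace of $w$ are then of two kinds. The \emph{genuine} ones are at $e_l-\theta$, where $p\mid\theta$ and $0\le\theta\le L$. The \emph{spurious} ones can be assigned injectively to deletions within distance $L^{22}$. The same holds for $w'$.

Among the first $L^{22}$ matched letters there are $2p^2$ consecutive ones with no deletion between them in either word. By primitivity the two embeddings are then at congruent positions modulo $p$. From there on the two traces have the same skips, apart from a translation by a multiple $s$ of $p$ with $|s|\le2\Lambda$.

By symmetry, suppose that the $m$th genuine skip for $w$ comes no later than that for $w'$. Each of the $m$ genuine skips for $w$ is then either spurious for $w'$ or one of its first $m$ genuine skips. If all are spurious, then $D'$ has $m$ distinct elements within $L^{23}$ of $e_1+s,\dots,e_m+s$. Summed over $s$, this has probability $\tO(\delta^m\Lambda)$, and we exclude it.

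So $s=e'_l-e_j+O(L)$ for some $j,l\le m$. Exclude also the deletions of $D'$ within $L^{23}$ of the numbers $e_k+e'_l-e_j$ with $j,k,l\le m$. Now none of the $m$ skips is spurious for $w'$, so the genuine skips correspond in order. This gives the first two claims. For $m=2$ we also exclude crowded deletions, at a cost $\tO(\delta^2\Lambda)$. Then $\theta=0$ at the genuine skips of both words, and the last claim follows.
\end{proof}

\subsection{Arbitrary words}

We mark \emph{zones} in a word $u$ from left to right. A zone begins at the first available position where a periodic factor of length $\Lambda$ begins. Choose $\pi$ so that this factor is a prefix of $\pi^\infty$, and let $e_1<e_2<\cdots$ be the skips of the suffix of $u$ starting there.

Let $l$ be least such that $e_{l+1}-e_l\le\Lambda$ and $e_{l+2}-e_{l+1}\le\Lambda$. The zone ends with the letter preceding the skip $e_l$, called its \emph{anchor}, and we continue after that letter. If there is no such $l$, the zone extends to the end of $u$, and we call $u$ \emph{open}.

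Every zone is sparse, and the $\Lambda$ letters ending at an anchor form a periodic word. A \emph{link} is a possibly empty stretch before, between or after the zones, extended by $\Lambda$ letters into each adjacent zone. There is no link after a zone without an anchor. Links are tame, by the choice of the beginnings of the zones.

\begin{proposition}\label{align}
Let $u$ have $m$ runs. Suppose that one of $u\setminus D$ and $u\setminus D'$ is a prefix of the other, and consider the corresponding matching.
\begin{enumerate}
\item[(i)] Up to a negligible error, all lags are $\tO(\sigma_0)$.
\item[(ii)] If $u$ is not open, then the path visits $(m,m)$ up to $\tO(L^{-A})$. If moreover the last run has length at least $L^6$, this holds up to $\tO(\delta)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Assume Lemma \ref{rigid} for all links and Lemma \ref{sparse} for all zones. To each anchor attach the exceptional events of Lemma \ref{skip} with three skips, for $w=w'$ the suffix of $u$ whose $\Lambda$th letter is the anchor. They have probability $\tO(\delta)$. Anchors are at least $\Lambda$ apart, so the events of every eighth anchor are independent. Up to a negligible error, any $L$ consecutive anchors thus include fewer than $L/2$ exceptional ones for each pattern, and hence one that is exceptional for neither.

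The initial lag is $O(L)$. Follow the matching until $|\text{lag}|$ first exceeds $\Lambda/L^6$, or to its end. Adjacent links and zones overlap in $\Lambda$ letters, whose runs are shorter than $L^5$. When the leading position first passes the middle of an overlap, the other is therefore $O(\Lambda/L)$ letters behind. Cutting at these moments, we obtain pieces each lying in one link or one zone. Lemma \ref{skip} applies at every anchor that is reached.

An anchor that is not exceptional is matched with itself, so the lag returns to zero at least once in every $2L+O(1)$ pieces. Each piece turns a bound $k$ on the lag into $(1+\tO(\delta))k+\tO(\sigma_0)$. Thus the lag stays $\tO(\sigma_0)$. This is less than $\Lambda/L^6$, so we have followed the whole matching.

(ii) Up to $\tO(\delta)$, the last anchor is matched with itself. If there are no zones, use the first letter instead. The suffix starting at that letter is tame, and Lemma \ref{sim}(ii) applies to it. If the last run of $u$ has length at least $L^6$, then that of the suffix has length at least $L^6-L^5$.
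\end{proof}

\section{Distinguishing two words}\label{sec:dist}

In Lemmas \ref{lex}--\ref{open} and Theorem \ref{iid}, $x$ and $x'$ are distinct infinite words, each with infinitely many zeros and ones. Their longest common prefix $u$ has length at most $n$, and its last run has length $a$, with $a=0$ if $u$ is empty. All $o(1)$ terms are uniform. Put $\ell_0=\lfloor n^{0.45}\rfloor$. Then $\beta(\ell_0)=\Omega(n^{-0.142})$, so every $\tO(\delta)$ term is $o(\beta(\ell_0))$.

\begin{lemma}\label{lex}
If $|u|\le\ell_0$, then $d_\delta(x,x')\ge(1-o(1))\beta(|u|)$.
\end{lemma}
\begin{proof}
Let $x$ begin with $u0$, and use the same pattern on both words. Let $X$ be the number of survivors in $u$, let $j$ be its mode, and put $b=\min\{j,\lceil n^{0.15}\rceil\}$. Let $z$ consist of the last $b$ letters of $u$. Accept a trace if its letters in positions $j-b+1,\dots,j+1$ form a word lexicographically at most $z0$.

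Except with probability $\delta$ plus a negligible term, $X\ge j-b$ and position $|u|+1$ survives. Then acceptance for $x'$ implies acceptance for $x$. If also $X=j$ and all of $z$ survives, then only the trace of $x$ is accepted. Given $X=j$, the word $z$ survives with probability at least $1-2\delta b=1-o(1)$.
\end{proof}

\begin{lemma}\label{run}
Let $a\ge\ell_0$, $u=u_00^a$, $x=u1v$ and $x'=u0^b1v'$. Let $\rho$ be the total variation distance between $\Bin(a,1-\delta)$ and $\Bin(a+b,1-\delta)$.
\begin{enumerate}
\item[(i)] If $v,v'$ first differ in position $\ell\le\ell_0$, then $d_\delta(x,x')\ge(1-o(1))\beta(\ell)$.
\item[(ii)] Otherwise $d_\delta(x,x')\ge(1-o(1))\rho\ge(1-o(1))\beta(a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\sqrt{\delta n}\le n^{5/12}$, there is a fixed position $j_0$ of the trace whose letter comes from the factor $0^a$, except with negligible probability.

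(i) Except with probability $O(\delta)$, what follows the first $1$ after $j_0$ is the trace of $v$, respectively of $v'$. Apply Lemma \ref{lex} to $v$ and $v'$.

(ii) Except with negligible probability, the run of the trace through $j_0$ has length $X+U+V$, respectively $X'+U+V'$. Here $X,X'$ are the two binomial variables, $U$ counts the final zeros in the trace of $u_0$, and $V,V'$ count the initial zeros in the traces of $1v,1v'$. Use the same pattern on $1v$ and $1v'$. Except with negligible probability, either $V=V'$ or both are at least $\ell_0/2$.

The binomial laws have monotone likelihood ratio, so $\rho=\max_j(\Pr[X\le j]-\Pr[X'\le j])$. With negligible loss we may take $j\le(1-\delta)a+\ell_0/4$. For such $j$, if $V,V'\ge\ell_0/2$ then both run lengths exceed $j$, except with negligible probability. We may therefore replace $V'$ by $V$ in the event that the run length is at most $j$.

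Given $U+V$, the difference between the probabilities of this event for $x$ and $x'$ is non-negative. For $U=V=0$, which has probability at least $1-2\delta$, it is $\rho$ up to a negligible term. Finally, $\rho$ is at least its value for $b=1$, which is $(1-\delta)\beta(a)$.
\end{proof}

\begin{lemma}\label{open}
If $u$ is open, then $d_\delta(x,x')\ge L/\sqrt{\delta n}$.
\end{lemma}
\begin{proof}
Let $\sigma=L^{c_1}\lceil\sigma_0\rceil$, where $c_1\ge30$ is a large absolute constant independent of $A$, and let $W=L^2\sigma$. Then $W=o(\Lambda)$ and $W\le\ell_0$. Since $\Lambda\le n$, we have $\delta n\ge n^{1/3}$, and so
\[
\sigma^2(1+\delta\sigma)=\tO(1+\delta^2n+\delta^4n^{3/2})=\tO(L^{-3A})\,\delta n.
\]
It therefore suffices to prove that $1/d_\delta(x,x')=\tO(\sigma\sqrt{1+\delta\sigma})$. In particular, we may assume that $d_\delta(x,x')\le\beta(W)/2$.

The last zone is sparse, so one of the last three blocks of $4\sigma$ letters of $u$ has no skip inside. Write $x=u_0w$ and $x'=u_0w'$, where $w,w'$ begin with this block. Rotate $\pi$ so that the block is a prefix of $\pi^\infty$. The words $w,w'$ differ within $12\sigma+1$ letters. After exchanging them if necessary, their skips satisfy $4\sigma<e_1\le13\sigma$ and $e_1\le e'_1$.

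Let $u_1=u_0w_1\cdots w_{2\sigma}$, and let $\mathcal T$ be the set of patterns on $u_1$ that are not exceptional in Proposition \ref{align}(i). By the choice of $c_1$:
\begin{itemize}
\item[$(*)$] if $D,D'\in\mathcal T$ and $u_1\setminus D'$ is a prefix of $u_1\setminus D$, then its last letter comes, under both patterns, from the last $\sigma$ positions of $u_1$.
\end{itemize}

\noindent\textbf{Claim 1:} Either (1) $w'$ and $\pi^kw$ agree in their first $W$ letters for some $k\ge1$, or (2) $e'_1\le2W<\min\{e_2,e'_2\}$ and $e_1\not\equiv e'_1\pmod p$.

\noindent\emph{Proof of Claim 1.} Couple the patterns so that the traces of $x,x'$ are equal with probability $1-d_\delta(x,x')$. By $(*)$, Lemma \ref{skip} is applicable to $w,w'$ when they are equal.

Suppose that $\min\{e_3,e'_3\}\le4W$. The lemma with $m=3$ gives $e'_1-e_1=kp$. It also shows that the suffixes of $w,w'$ starting at $e_1,e'_1$ have equal traces, except with probability $\beta(W)/2+\tO(\delta)$. By Lemma \ref{lex} they agree in their first $W$ letters.

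Suppose next that $\min\{e_3,e'_3\}>4W$ and $\min\{e_2,e'_2\}\le2W$. The lemma with $m=2$ applies with positive probability, so $e'_1-e_1=e'_2-e_2=kp$. In both cases $k\ne0$, as $w,w'$ differ early, and (1) holds.

In the remaining case $e_2,e'_2>2W$. If $e'_1>2W$, then (1) holds with $k=W$. If $e'_1\le2W$ and $e'_1\equiv e_1$, it holds with $k=(e'_1-e_1)/p$. Otherwise (2) holds. This proves Claim 1.

\medskip
Call a word of length $2p+1$ \emph{foreign} if it is not a factor of $\pi^\infty$. In case (1), let $\Omega$ be the set of all foreign words. In case (2), let it consist of the single foreign factor of $w$ ending at position $e_1$. Put $z=1-1/\sigma$ and $\zeta=\delta+(1-\delta)z$. For infinite words $y,v$ define
\[
S(y)=\sum_{j\ge1}z^{j-1}\mathbf 1[y_j\cdots y_{j+2p}\in\Omega],\qquad F(v)=\E S(v\setminus D)=\sum_{i\ge1}\zeta^{i-1}f(v_iv_{i+1}\cdots).
\]
Here $f(v)$ is the probability that $v_1$ survives and the trace of $v$ begins with a word of $\Omega$. Let $H(v)=F(v)-F(\pi^\infty)$. Up to negligible errors, $f$ depends only on the first $2L+2p+1$ letters, and $F$ only on the first $W$.

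\medskip
\noindent\textbf{Claim 2:} For some $\mu\ge e^{-14}$ we have $|H(w)|,|H(w')|\le2\mu$ and $H(w)-H(w')\ge\mu/(2\sigma)$.

\noindent\emph{Proof of Claim 2.} Let $v\in\{w,w'\}$. Let $M(v)$ be the sum of $\zeta^{i-1}$ over the starting positions of foreign factors of $v$, and $M_\Omega(v)$ the same sum for factors in $\Omega$. We show that, up to a negligible term,
\begin{equation}\label{mean}
H(v)=M_\Omega(v)+\tO(\delta)M(v).
\end{equation}
Call $i$ \emph{plain} if no foreign factor starts in $[i,i+2L]$. Each $f(v_iv_{i+1}\cdots)$ is within $\tO(\delta)$ of the indicator that a word of $\Omega$ starts at $i$. The other indices have total weight $\tO(M(v))$, so they contribute the right side of \eqref{mean}.

On a maximal interval of plain indices, the values of $f$ are, up to negligible errors, a translate of the $p$-periodic sequence of values for $\pi^\infty$. Its terms are $\tO(\delta)$, so the difference of the two sequences has partial sums $\tO(\delta)$. By Abel summation, an interval starting at $i>1$ contributes $\tO(\delta)\zeta^{i}$, and a foreign factor starts at $i-1$. The initial interval contributes a negligible amount. This proves \eqref{mean}.

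In case (1), take $\mu=M(w)\ge\zeta^{13\sigma}\ge e^{-14}$. Then $H(w)=(1+o(1))\mu$, and $H(w')=\zeta^{kp}H(w)$ up to a negligible term. Since $1-\zeta^{kp}\ge1/\sigma$, the claim holds.

In case (2), we have $M(w),M(w')=O(p)$ and $M_\Omega(w)\ge e^{-14}$. The word in $\Omega$ violates the period $p$ only at its last letter. An occurrence of it in the first $W$ letters of $w'$ would have to end at $e'_1$, and the preceding $p$ letters would force $e'_1\equiv e_1$. So $M_\Omega(w')$ is negligible, and $\mu=L^6$ will do. This proves Claim 2.

\medskip
From the trace of $x$ or $x'$, remove the shortest prefix of the form $u_1\setminus D'$ with $D'\in\mathcal T$, and apply $S$ to the rest. Use the value $0$ if there is no such prefix. By $(*)$, except with negligible probability the prefix ends at a position $b\in(\sigma,2\sigma]$ of $w$ or $w'$. This is a stopping time for the pattern, with the same law in that range for both words.

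Given $b$, the rest is a trace of $w_{b+1}w_{b+2}\cdots$, or of the corresponding suffix of $w'$. Up to a negligible term, the conditional mean of $S$ is $F_b+\zeta^{-b}H(w)$, respectively $F_b+\zeta^{-b}H(w')$. Here $F_b=F(\pi^\infty)+O(p)$ is the value of $F$ on $\pi^\infty$ with its first $b$ letters removed. Thus the two means differ by at least $\mu/(3\sigma)$.

Changing the fate of one position changes $S$ by $O(p)$, and only $W$ positions matter up to negligible errors. Revealing them in turn gives a martingale with increments $O(p)$ and total conditional variance $O(p^2\delta W)$. By Freedman's inequality \cite{Fr}, $S$ is within $\tO(\sqrt{1+\delta\sigma})$ of its conditional mean, except with negligible probability.

Under both words, then, $S$ lies in one fixed interval of length $R=\tO(\mu+\sqrt{1+\delta\sigma})$, except with negligible probability, and always $0\le S\le\sigma$. Hence $R\,d_\delta(x,x')\ge\mu/(4\sigma)$, which is the required bound.
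\end{proof}

\begin{theorem}\label{iid}
We have $d_\delta(x,x')\ge(1-o(1))\min\{\beta(a),L/\sqrt{\delta n}\}$.
\end{theorem}
\begin{proof}
By Lemmas \ref{lex}--\ref{open} we may assume that $1\le a<\ell_0$ and that $u$ is not open. Let $u$ end with $0$, and let $x$ continue with $1$. Couple the patterns so that the traces are equal with probability $1-d_\delta(x,x')$. Let $X,X'$ be the numbers of survivors of the last run of $u$.

Exclude the exceptions of Proposition \ref{align}(ii), and the deletion of a letter adjacent to this run. If the traces are equal, the survivors of the run now begin at the same place in both. The run of zeros starting there has length exactly $X$, and also at least $X'+1$. Thus $\Pr[X>X']\ge1-d_\delta(x,x')-\varepsilon$, where $\varepsilon$ is the excluded probability.

On the other hand, $X$ and $X'$ have the same law. If $j$ is their mode, then
\[\Pr[X>X']\le\Pr[X>j]+\Pr[X'<j]=1-\beta(a).\]
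So $d_\delta(x,x')\ge\beta(a)-\varepsilon$. If $a<L^6$, then $\beta(a)=1-o(1)$ and $\varepsilon=o(1)$. Otherwise $\varepsilon=\tO(\delta)=o(\beta(a))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Necessity follows from Proposition \ref{one}. For sufficiency, let $h_0=\lfloor n/2\rfloor$. We have $g_1(h_0)\le n/2$, so the monotonicity of $\tau_s$ gives $g_s(h_0)\le\frac12\binom ns$ for $s\ge1$. Also $\binom ns\le(2t/n)^{t-s}\binom nt$ for $s\le t$. With \eqref{gsize}, we get for an absolute constant $C_1$ that
\[
\sum_{s=0}^tg_s(h_0)\le\lambda\binom nt,\qquad\text{where }\lambda=\min\{3/5,\ C_1/\sqrt t\}.
\]
Both parts of the theorem therefore follow if every pair of distinct binary words $x,x'$ of length $n$ either satisfies the conclusion of Lemma \ref{exact} or has $\tau_t\ge\lambda$.

Let $\delta=Bt/n$, where the absolute constant $B\ge2$ satisfies $e^{-Bt/8}\le\lambda/10$ for all $t$. This $\delta$ is admissible if $c=A+1$. By \eqref{transfer} and Chernoff's bound, $\tau_t\ge\lambda$ follows from $d_\delta\ge1.1\lambda$. To bound $d_\delta$ from below we may append $(01)^\infty$ to both words.

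Choose an absolute constant $\gamma>0$ such that $\beta(\lfloor\gamma n\rfloor)\ge1.2\lambda$ for all $t$. This is possible because $\beta(\lfloor\gamma n\rfloor)$ is at least $1-\gamma Bt$ and is also $\Omega((1+\gamma Bt)^{-1/2})$. Note that $\lambda=o(L/\sqrt{\delta n})$.

Let $u$ be the longest common prefix of $x,x'$, and $a$ the length of its last run. If $a\le\gamma n$, then Theorem \ref{iid} gives $d_\delta\ge1.1\lambda$. So let $a>\gamma n>\max\{t,\ell_0\}$. By symmetry, $u$ ends with $0$ and $x=u1v$. If Lemma \ref{exact} does not apply, then $x'=u0^b1v'$, where $v,v'$ first differ in a position $\ell\le t$. If $\ell\le\ell_0$, then Lemma \ref{run}(i) gives $d_\delta\ge1.1\lambda$.

Finally, let $\ell_0<\ell\le t$, and consider $x''=u0^b1v$, again with $(01)^\infty$ appended. With $\rho$ as in Lemma \ref{run}, we have $d_\delta(x,x'')\le\rho$ and $d_\delta(x,x')\ge(1-o(1))\rho$. The triangle inequality yields
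\[d_\delta(x'',x')\le\rho+d_\delta(x,x')\le3\,d_\delta(x,x').\]
The common prefix of $x''$ and $x'$ is shorter than $n$ and ends with a run of length at most $t$. By Theorem \ref{iid},
\[d_\delta(x'',x')\ge(1-o(1))\min\{\beta(t),L/\sqrt{\delta n}\}.\]
Here $t>\ell_0$ and $\delta=o(1)$, so $\beta(t)=\Omega((1+\delta t)^{-1/2})=\omega(t^{-1/2})$. Hence $d_\delta(x,x')=\omega(\lambda)$, and the proof is complete.
\end{proof}

\begin{remark}
Theorems \ref{main} and \ref{fail} locate the point where words of weight one stop being extremal only up to a power of $\ln n$. We have not optimized $c$ or $n_0$, and we do not determine the optimal number of channels beyond the range of Theorem \ref{main}.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BKKM} T.~Batu, S.~Kannan, S.~Khanna and A.~McGregor, Reconstructing strings from random traces, \emph{Proc.\ SODA}, 2004.
\bibitem{BVW} A.~Burudgunte, P.~Valiant and H.~Wang, Quasipolynomial trace reconstruction, arXiv:2607.04073, 2026.
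\bibitem{CDLSS} X.~Chen, A.~De, C.~H.~Lee, R.~A.~Servedio and S.~Sinha, Polynomial-time trace reconstruction in the low deletion rate regime, arXiv:2012.02844, 2020.
\bibitem{Fr} D.~A.~Freedman, On tail probabilities for martingales, \emph{Ann.\ Probab.} 3, 1975.
\bibitem{HL} N.~Holden and R.~Lyons, Lower bounds for trace reconstruction, \emph{Ann.\ Appl.\ Probab.} 30, 2020; arXiv:1808.02336.
\bibitem{HMPW} T.~Holenstein, M.~Mitzenmacher, R.~Panigrahy and U.~Wieder, Trace reconstruction with constant deletion probability and related results, \emph{Proc.\ SODA}, 2008.
\bibitem{JLL} V.~Junnila, T.~Laihonen and T.~Lehtil\"a, On unique error patterns in the Levenshtein's sequence reconstruction model, \emph{IEEE Trans.\ Inf.\ Theory}, 2025; arXiv:2406.14125.
\bibitem{JLLP} V.~Junnila, T.~Laihonen, T.~Lehtil\"a and P.~Padavu Devaraj, Unique insertion error patterns in Levenshtein's reconstruction problem, arXiv:2607.06181, 2026.
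\bibitem{Lev} V.~I.~Levenshtein, Efficient reconstruction of sequences from their subsequences or supersequences, \emph{J.\ Combin.\ Theory Ser.\ A} 93, 2001.
\bibitem{OAI} OpenAI, Quantitative lower bounds for trace reconstruction, preprint, github.com/openai/math, 2026.
\bibitem{VM} V.~A.~Vatutin and V.~G.~Mikhailov, Limit theorems for the number of empty cells in an equiprobable scheme for group allocation of particles, \emph{Theory Probab.\ Appl.} 27, 1982.
\end{thebibliography}

\end{document}
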